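\documentclass[leqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{chunk}[theorem]{}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{theorem}

\newcommand{\thick}[2]{\operatorname{\mathsf{Thick}}_{#1}#2}
\newcommand{\catd}[1]{\mathsf{D}(#1)}
\newcommand{\catdbf}[1]{\mathsf{D_{b}^{f}}(#1)}
\newcommand{\catdbfl}[1]{\mathsf{D_{b}^{fl}}(#1)}
\newcommand{\gdim}[2]{\operatorname{Gdim}_{#1}#2}
\newcommand{\h}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\Hom}[3]{\operatorname{Hom}_{#1}(#2,#3)}
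\newcommand{\rhom}[3]{\operatorname{\mathsf{R}Hom}_{#1}(#2,#3)}
\newcommand{\ext}[4]{\operatorname{Ext}_{#1}^{#2}(#3,#4)}
\newcommand{\tor}[4]{\operatorname{Tor}^{#1}_{#2}(#3,#4)}
\newcommand{\lt}{\otimes_{S}^{\mathsf{L}}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\ol}{\overline}
\newcommand{\im}{\operatorname{im}}

\title[Quasi-Gorenstein morphisms, ascent, and descent]{Quasi-Gorenstein morphisms and the ascent and descent of finite Gorenstein dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13B10, 13D05, 13D09, 13H10, 16E45}
\keywords{dg-algebra, exact zero divisor, Gorenstein dimension, quasi-Gorenstein, semidualizing, virtually G small}

\begin{document}

\begin{abstract}
We show that a morphism $R\to S$ of commutative local dg-algebras of finite Gorenstein dimension is quasi-Gorenstein as soon as the $R$-dual of one dg $S$-module of finite Gorenstein dimension is virtually G small. This strengthens a theorem of Nason, Soto Levins, and Watson on the ascent of finite Gorenstein dimension. We also show that finite Gorenstein dimension need not descend, even along a finite free homomorphism of artinian local rings. This gives a negative answer to the composition question of Avramov and Foxby.
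\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi\colon R\to S$ be a module finite local homomorphism with $\gdim{R}{S}<\infty$. In \cite{AF} Avramov and Foxby proved that if $\varphi$ is quasi-Gorenstein, then finiteness of Gorenstein dimension for finitely generated $S$-modules ascends from $R$ to $S$ and descends from $S$ to $R$. Nason, Soto Levins, and Watson \cite{NSW} extended this to dg-algebras and found a converse for ascent. Their first main theorem says that, when $S_0$ is a noetherian local ring, $\varphi$ is quasi-Gorenstein exactly when condition (2) of Theorem \ref{T_A} holds.

In this paper we sharpen the statement about ascent and show that descent can fail. Section \ref{S_Background} collects the background, and Section \ref{S_Semidualizing} contains the results on semidualizing dg-modules on which the first theorem rests. That theorem says that one test object suffices, and that any dg-module of finite Gorenstein dimension may serve.

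\begin{thmx}[Theorem \ref{T_Main}]\label{T_A}
Let $\varphi\colon R\to S$ be a morphism of commutative local dg-algebras with $\gdim{R}{S}<\infty$. The following conditions are equivalent.
\begin{enumerate}
\item $\varphi$ is quasi-Gorenstein.
\item Each nonzero dg $S$-module with finite length homology and finite Gorenstein dimension over $R$ is virtually G small over $S$.
\item For \emph{some} $M$ with $\gdim{S}{M}<\infty$, the dg-module $\rhom{R}{M}{R}$ is virtually G small over $S$.
\item For \emph{some} nonzero $X$ in $\catdbf{S}$, the dg-module $X\lt\rhom{R}{S}{R}$ has finite Gorenstein dimension over $S$.
\end{enumerate}
\end{thmx}

There is no hypothesis on $S_0$. In (3) nothing is assumed about $M$ over $R$, and $\rhom{R}{M}{R}$ may have unbounded homology. The implication from (3) to (1) was known for two perfect test objects: for rings and $M=S$ it follows from work of Dwyer, Greenlees, and Iyengar \cite[Theorem 6.2]{DGI}, and for a Koszul complex $M$ it is contained in the proof of \cite[Theorem 4.6]{NSW}. Those arguments use that the derived endomorphisms of $\rhom{R}{M}{R}$ form a perfect dg-module, which is not the case for general $M$.

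Already for a regular ring $R$, Theorem \ref{T_A} says that $S$ is Gorenstein if a nonzero complex in $\catdbf{S}$ has finite Gorenstein dimension and finite Gorenstein injective dimension. This was a question of Christensen, Foxby, and Holm \cite[Question 4.29]{CFH}, recently answered by Kimura \cite{Kimura}, who also treats complexes that are not finitely generated. In Section \ref{S_Main} we add two criteria in terms of morphisms. One of them contains Ferraro's answer \cite{Ferraro} to a question of Takahashi on syzygies of the residue field. Theorem \ref{T_Nonfinite} extends that criterion to homomorphisms and complexes that are not finite, which gives a relative form of Kimura's theorem.

In view of Theorem \ref{T_A}, the simplest possible picture would be that along a map of finite Gorenstein dimension descent always holds, while ascent singles out the quasi-Gorenstein maps. Descent is the subject of a question of Avramov and Foxby \cite[(4.8)]{AF}: does a composition of local homomorphisms of finite Gorenstein dimension have finite Gorenstein dimension? The answer is yes if the second map has finite flat dimension \cite{AF} or, by a theorem of Sather-Wagstaff \cite{SW}, finite complete intersection dimension. Our second main result shows that in general the answer is no.

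\begin{thmx}[Theorem \ref{T_Descent}]\label{T_B}
Over every field there are a finite free homomorphism $R\to S$ of artinian local algebras and an exact zero divisor $x\in S$ such that
\[\gdim{R}{S}=0,\qquad \gdim{S}{S/(x)}=0,\qquad\text{and}\qquad \gdim{R}{S/(x)}=\infty.\]
\end{thmx}

Thus a flat homomorphism followed by a quasi-Gorenstein one can have infinite Gorenstein dimension. The ring $R$ has length $12$, the ring $S$ has rank $4$ over $R$, and the example is checked by hand.

Finally, Section \ref{S_Examples} shows that the hypothesis $\gdim{R}{S}<\infty$ cannot be removed from Theorem \ref{T_A}. This is so even if the test object has finite Gorenstein dimension over both rings and is isomorphic to both of its duals.

We use the same conventions as \cite{NSW}.

\begin{setup}
A dg-algebra $R$ is nonnegatively graded and strongly graded-commutative, the ring $\h{0}{R}$ is noetherian and local, and $\h{}{R}$ is a finitely generated $\h{0}{R}$-module. Morphisms of dg-algebras induce local homomorphisms on $\operatorname{H}_0$. For the dg-algebra called $S$, the maximal ideal of $\h{0}{S}$ is $\mfn$ and its residue field is $k$.
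\end{setup}

\section{Background}\label{S_Background}

In this section we fix notation and record some standard facts; a general reference is \cite{Yekutieli}. Let $S$ be a dg-algebra and $\catd{S}$ its derived category. The subcategories $\catdbf{S}$ and $\catdbfl{S}$ consist of the dg-modules whose total homology is finitely generated, respectively of finite length, over $\h{0}{S}$. Isomorphisms in $\catd{S}$ are written $\simeq$, and ``nonzero'' means nonzero in $\catd{S}$. The smallest thick subcategory of $\catd{S}$ containing $X$ is $\thick{S}{X}$. Put $X^*=\rhom{S}{X}{S}$.

\begin{chunk}\label{C_Gdim}
A dg-module $N$ has \emph{finite Gorenstein dimension}, written $\gdim{S}{N}<\infty$, if $N$ and $N^*$ are in $\catdbf{S}$ and the biduality morphism $\delta_N\colon N\to N^{**}$ is an isomorphism. In that case $\gdim{S}{N}=-\inf N^*$; see \cite{HYZ}. These dg-modules form a thick subcategory that contains $S$ and is closed under $(-)^*$.

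For such an $N$ and any $X$ in $\catd{S}$, the map
\begin{equation}\label{E_Full}
\Hom{\catd{S}}{X}{N}\longrightarrow\Hom{\catd{S}}{N^*}{X^*},\qquad f\mapsto f^*,
\end{equation}
is bijective. Indeed, it is the composite of $f\mapsto\delta_Nf$ with the adjunction isomorphism $\Hom{\catd{S}}{X}{N^{**}}\cong\Hom{\catd{S}}{N^*}{X^*}$.

Following \cite{DGI,NSW}, we call $X$ \emph{virtually G small} if $\thick{S}{X}$ contains a nonzero dg-module of finite Gorenstein dimension. We allow $X$ to be any object of $\catd{S}$.
\end{chunk}

\begin{chunk}\label{C_Fiber}
For an object $X$ and a morphism $f$ of $\catd{S}$, put $\ol{X}=\tor{S}{}{k}{X}=\h{}{k\lt X}$ and $\ol{f}=\tor{S}{}{k}{f}$. There are isomorphisms of graded $k$-vector spaces
\begin{align}
\ol{X\lt Y}&\cong\ol{X}\otimes_k\ol{Y},\label{E_Kunneth}\\
\ext{S}{}{k}{\rhom{S}{X}{Y}}&\cong\Hom{k}{\ol{X}}{\ext{S}{}{k}{Y}},\label{E_Ext}
\end{align}
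natural in arbitrary $X$ and $Y$. Here $\operatorname{Hom}_k$ is the graded space of homogeneous maps of all degrees. To see this, take semifree resolutions $F$ of $X$ and $G$ of $Y$ and a semi-injective resolution $I$ of $Y$, and pass to homology in
\begin{align*}
k\otimes_S(F\otimes_SG)&\cong(k\otimes_SF)\otimes_k(k\otimes_SG),\\
\Hom{S}{k}{\Hom{S}{F}{I}}&\cong\Hom{k}{k\otimes_SF}{\Hom{S}{k}{I}}.
\end{align*}
The first of these also shows that \eqref{E_Kunneth} respects associativity and carries the symmetry $X\lt Y\to Y\lt X$ to the map $a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$.
\end{chunk}

\begin{chunk}\label{C_Koszul}
Let $K$ be the Koszul complex over $S$ on elements $x_1,\dots,x_e$ of $S_0$ whose classes generate $\mfn$. Then $K$ is in $\thick{S}{S}$, we have $\h{0}{K}=k$, and $\rhom{S}{K}{X}\simeq\Sigma^{-e}K\lt X$ for all $X$. If $X$ is in $\catdbf{S}$, then the homology of $K\lt X$ is finitely generated and killed by $\mfn$, so $K\lt X$ is in $\catdbfl{S}$. In particular $K$ is in $\catdbfl{S}$, and taking truncations shows that $K$ is in $\thick{S}{k}$.
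\end{chunk}

The next lemma is well known. We include a proof since it makes no use of $S_0$ being noetherian or local.

\begin{lemma}\label{L_Nakayama}
If $X$ is a nonzero object of $\catdbf{S}$, then $\ol{X}\neq0$ and $\ext{S}{}{k}{X}\neq0$. If moreover $\dim_k\ol{X}=1$, then $X$ is isomorphic to a shift of $S$.
\end{lemma}

\begin{proof}
Let $n=\inf X$. The degree $n$ part of $\ol{X}$ is $\h{n}{X}/\mfn\h{n}{X}$, which is nonzero by Nakayama's lemma. Hence $K\lt X$ is nonzero by \eqref{E_Kunneth}, and so is $\rhom{S}{K}{X}$. Since $K$ is in $\thick{S}{k}$, it follows that $\rhom{S}{k}{X}$ is nonzero.

If $\dim_k\ol{X}=1$, choose a cycle of degree $n$ in $X$ whose class spans $\ol{X}$. It defines a morphism $f\colon\Sigma^nS\to X$ with $\ol{f}$ bijective. The cone $Y$ of $f$ is in $\catdbf{S}$ and has $\ol{Y}=0$, so $Y$ is zero.
\end{proof}

\begin{chunk}\label{C_Relative}
We call $C$ in $\catdbf{S}$ \emph{semidualizing} if $\rhom{S}{C}{C}\simeq S$. Such a $C$ is nonzero.

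Let $\varphi\colon R\to S$ be a morphism of dg-algebras with $\gdim{R}{S}<\infty$, and set $C=\rhom{R}{S}{R}$. As in \cite[Definition 3.1]{NSW}, the morphism $\varphi$ is \emph{quasi-Gorenstein} if in addition $C$ is isomorphic to a shift of $S$ in $\catd{S}$.

If $I$ is a semi-injective resolution of $R$ over itself, then $J=\Hom{R}{S}{I}$ is a semi-injective dg $S$-module representing $C$. The adjunction $\Hom{S}{-}{J}\cong\Hom{R}{-}{I}$ gives a natural isomorphism
\begin{equation}\label{E_Adjunction}
\rhom{S}{M}{C}\simeq\rhom{R}{M}{R}\qquad\text{in }\catd{S}.
\end{equation}
It also identifies the biduality morphism of $M$ over $R$ with the biduality morphism $M\to\rhom{S}{\rhom{S}{M}{C}}{C}$. Taking $M=S$ shows that $C$ is semidualizing; this is \cite[Lemma 4.4]{NSW}. If $\varphi$ is quasi-Gorenstein, the same identification gives the following two facts, which are \cite[Propositions 3.4 and 3.5]{NSW}.
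\begin{enumerate}
\item An object of $\catdbf{S}$ has finite Gorenstein dimension over $R$ if and only if it has finite Gorenstein dimension over $S$.
\item If $\psi\colon S\to T$ is a morphism of dg-algebras and $\psi\varphi$ is quasi-Gorenstein, then so is $\psi$.
\end{enumerate}
\end{chunk}

\section{Semidualizing dg-modules}\label{S_Semidualizing}

In this section we show that a nontrivial semidualizing dg-module restricts the morphisms into dg-modules of finite Gorenstein dimension. The tool is the symmetry of $C\lt C$. The symmetry of a tensor square has been used before to prove that a complex is a shift of the ring, by Avramov, Buchweitz, and \c{S}ega \cite{ABS} and by Frankild, Sather-Wagstaff, and Taylor \cite{FST}.

\begin{chunk}
Throughout the section $C$ is a semidualizing dg $S$-module and $X^\dagger=\rhom{S}{X}{C}$. Fix an isomorphism $\rhom{S}{C}{C}\simeq S$. By adjunction it gives isomorphisms
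\begin{equation}\label{E_Theta}
\rhom{S}{C}{X^\dagger}\simeq(X\lt C)^\dagger\simeq\rhom{S}{X}{\rhom{S}{C}{C}}\simeq X^*,
\end{equation}
natural in $X\in\catd{S}$.
\end{chunk}

The following lemma would be immediate if $N\to\rhom{S}{C}{N\lt C}$ were known to be an isomorphism. The point is that finite Gorenstein dimension suffices once one passes to the residue field.

\begin{lemma}\label{L_Cancel}
Assume $\gdim{S}{N}<\infty$. For every $Y$ in $\catd{S}$ and every morphism $u\colon Y\lt C\to N\lt C$, there is a morphism $f\colon Y\to N$ such that $\ol{u}=\ol{f}\otimes 1_{\ol{C}}$.
\end{lemma}

\begin{proof}
Write $\theta_X\colon(X\lt C)^\dagger\to X^*$ for the isomorphism in \eqref{E_Theta}. By \eqref{E_Full} there is a morphism $f\colon Y\to N$ with
\[f^*=\theta_Y\circ u^\dagger\circ\theta_N^{-1}.\]
Naturality of $\theta$ gives $f^*=\theta_Y\circ(f\lt C)^\dagger\circ\theta_N^{-1}$ as well. So $d=u-f\lt C$ satisfies $d^\dagger=0$. By \eqref{E_Ext} the map $\Hom{k}{\ol{d}}{\ext{S}{}{k}{C}}$ is zero. Since $\ext{S}{}{k}{C}\neq0$ by Lemma \ref{L_Nakayama}, this forces $\ol{d}=0$. Now use \eqref{E_Kunneth}.
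\end{proof}

\begin{proposition}\label{P_Tor}
Assume $C$ is not isomorphic to a shift of $S$, and $\gdim{S}{N}<\infty$. Then $\ol{g}=0$ for every $X$ in $\catd{S}$ and every morphism $g\colon X\lt C\to N$.
\end{proposition}

\begin{proof}
By Lemma \ref{L_Nakayama} we have $\dim_k\ol{C}\geq2$. Let $\tau$ be the symmetry of $C\lt C$, and let $u$ be the composite
\[X\lt C\lt C\xrightarrow{\ X\otimes\tau\ }X\lt C\lt C\xrightarrow{\ g\otimes C\ }N\lt C.\]
Lemma \ref{L_Cancel}, applied with $Y=X\lt C$, gives $f\colon X\lt C\to N$ with $\ol{u}=\ol{f}\otimes1_{\ol{C}}$.

Let $a\in\ol{X}$ and $0\neq c\in\ol{C}$ be homogeneous. Choose a homogeneous $c'\in\ol{C}$ such that $c$ and $c'$ are linearly independent. Evaluating $\ol{u}$ at $a\otimes c'\otimes c$ in two ways gives
\[(-1)^{|c||c'|}\,\ol{g}(a\otimes c)\otimes c'=\ol{f}(a\otimes c')\otimes c\qquad\text{in }\ol{N}\otimes_k\ol{C}.\]
By linear independence both sides vanish, so $\ol{g}(a\otimes c)=0$. The elements $a\otimes c$ span $\ol{X}\otimes_k\ol{C}$, and hence $\ol{g}=0$.
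\end{proof}

\begin{proposition}\label{P_Ext}
Assume $C$ is not isomorphic to a shift of $S$. Let $\mathcal{W}$ be the thick subcategory of $\catd{S}$ generated by all $M^\dagger$ with $\gdim{S}{M}<\infty$. If $W$ is in $\mathcal{W}$ and $\gdim{S}{N}<\infty$, then $\ext{S}{}{k}{h}=0$ for every morphism $h\colon W\to N$. In particular, $\mathcal{W}$ contains no nonzero dg-module of finite Gorenstein dimension.
\end{proposition}

\begin{proof}
By \eqref{E_Theta} the exact functor $\rhom{S}{C}{-}$ sends each generator $M^\dagger$ of $\mathcal{W}$ to $M^*$, which has finite Gorenstein dimension. So $\rhom{S}{C}{W}$ has finite Gorenstein dimension too. Therefore $\rhom{S}{C}{W}\simeq Q^*$ for some $Q$ with $\gdim{S}{Q}<\infty$. Also,
\[\rhom{S}{C}{N}\simeq\rhom{S}{C}{N^{**}}\simeq(N^*\lt C)^*.\]
These isomorphisms turn $\rhom{S}{C}{h}$ into a morphism $Q^*\to(N^*\lt C)^*$. By \eqref{E_Full} it equals $g^*$ for some $g\colon N^*\lt C\to Q$.

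Proposition \ref{P_Tor} gives $\ol{g}=0$, so $\ext{S}{}{k}{g^*}=0$ by \eqref{E_Ext}. This means that $\ext{S}{}{k}{\rhom{S}{C}{h}}=0$. Using \eqref{E_Ext} again, now in the second variable, we get $\Hom{k}{\ol{C}}{\ext{S}{}{k}{h}}=0$. As $\ol{C}\neq0$, it follows that $\ext{S}{}{k}{h}=0$.

For the last assertion, take $h$ to be an identity morphism and apply Lemma \ref{L_Nakayama}.
\end{proof}

\section{Virtually G small duals}\label{S_Main}

In this section we prove Theorem \ref{T_A}, with two further conditions, and give some consequences. The equivalence of (1) and (2) below is due to Nason, Soto Levins, and Watson \cite[Proposition 3.4 and Theorem 4.6]{NSW} in the case where $S_0$ is a noetherian local ring.

\begin{theorem}\label{T_Main}
Let $\varphi\colon R\to S$ be a morphism of dg-algebras with $\gdim{R}{S}<\infty$, and set $C=\rhom{R}{S}{R}$. The following conditions are equivalent.
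\begin{enumerate}
\item $\varphi$ is quasi-Gorenstein.
\item Each nonzero $M$ in $\catdbfl{S}$ with $\gdim{R}{M}<\infty$ is virtually G small over $S$.
\item For some $M$ with $\gdim{S}{M}<\infty$, the dg-module $\rhom{R}{M}{R}$ is virtually G small over $S$.
\item For some nonzero $X$ in $\catdbf{S}$ one has $\gdim{S}{(X\lt C)}<\infty$.
\item There are $M$ and $N$ of finite Gorenstein dimension over $S$, an object $W$ of $\thick{S}{\rhom{R}{M}{R}}$, and a morphism $h\colon W\to N$ with $\ext{S}{}{k}{h}\neq0$.
\item There are $X$ and $N$ in $\catd{S}$ with $\gdim{S}{N}<\infty$ and a morphism $g\colon X\lt C\to N$ with $\tor{S}{}{k}{g}\neq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose $\varphi$ is not quasi-Gorenstein. Condition (2) then says that ascent fails for at least one dg-module. Condition (3) locates the failure: for \emph{every} nonzero $M$ of finite Gorenstein dimension over both $R$ and $S$, the dual $\rhom{R}{M}{R}$ is nonzero, has finite Gorenstein dimension over $R$, and is not virtually G small over $S$.
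\end{remark}

\begin{proof}[Proof of Theorem \ref{T_Main}]
By \ref{C_Relative} the dg-module $C$ is semidualizing, and $\rhom{R}{M}{R}$ is isomorphic to $M^\dagger=\rhom{S}{M}{C}$.

That (1) implies (2) follows from \ref{C_Relative}(1). Assume (2), and let $K$ be as in \ref{C_Koszul}. Since $K$ is in $\thick{S}{S}$, it has finite Gorenstein dimension over $S$. Its restriction to $R$ is in $\thick{R}{S}$, so $K$ and $\rhom{R}{K}{R}$ have finite Gorenstein dimension over $R$. Moreover,
\[\rhom{R}{K}{R}\simeq\Sigma^{-e}K\lt C\]
is in $\catdbfl{S}$, and it is nonzero by \eqref{E_Kunneth} and Lemma \ref{L_Nakayama}. So it is virtually G small over $S$, and (3) holds with $M=K$.

If (3) holds, choose a nonzero $N$ in $\thick{S}{M^\dagger}$ with $\gdim{S}{N}<\infty$. By Lemma \ref{L_Nakayama} the identity of $N$ satisfies (5). That (5) implies (1) is Proposition \ref{P_Ext}.

Finally, (1) implies (4) with $X=S$. If (4) holds, then the identity of $X\lt C$ satisfies (6), because $\ol{X}\otimes_k\ol{C}\neq0$. That (6) implies (1) is Proposition \ref{P_Tor}.
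\end{proof}

For rings, condition (6) gives a test involving only modules.

\begin{corollary}
Let $\varphi\colon R\to S$ be a module finite local homomorphism of noetherian local rings with $n=\gdim{R}{S}<\infty$. Then $\varphi$ is quasi-Gorenstein if and only if some nonzero quotient of a finite direct sum of copies of the $S$-module $\ext{R}{n}{S}{R}$ has finite Gorenstein dimension over $S$.
\end{corollary}

\begin{proof}
Put $E=\ext{R}{n}{S}{R}$. If $\varphi$ is quasi-Gorenstein, then $E\cong S$. Conversely, let $N$ be a quotient as in the statement. By Nakayama's lemma some homomorphism $E\to N$ has image not contained in $\mfn N$. The lowest homology of $\Sigma^nC$ is $E$, in degree zero, so there is a morphism $\Sigma^nC\to E$ that is bijective on $\tor{S}{0}{k}{-}$. The composite $\Sigma^nC\to N$ satisfies condition (6) of Theorem \ref{T_Main}.
\end{proof}

The next corollary carries part of the decomposition theorem \cite[(8.10)]{AF} over to dg-algebras.

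\begin{corollary}\label{C_Decomposition}
Let $R\xrightarrow{\varphi}S\xrightarrow{\psi}T$ be morphisms of dg-algebras with $\gdim{R}{S}$ and $\gdim{S}{T}$ finite. If $\psi\varphi$ is quasi-Gorenstein, then so are $\varphi$ and $\psi$.
\end{corollary}

\begin{proof}
As $\rhom{R}{T}{R}$ is a shift of $T$, condition (3) of Theorem \ref{T_Main} holds for $\varphi$ with $M=T$. So $\varphi$ is quasi-Gorenstein, and then $\psi$ is by \ref{C_Relative}(2).
\end{proof}

\begin{chunk}\label{C_Cohen}
Let $\varphi\colon R\to S$ be any local homomorphism of noetherian local rings. By \cite{AFH} the map $R\to\widehat{S}$ has a Cohen factorization $R\to R'\to\widehat{S}$: the ring $R'$ is complete, the first map is flat with regular closed fiber, and the second is surjective. In the terminology of \cite{AF}, the map $\varphi$ has finite Gorenstein dimension when $\gdim{R'}{\widehat{S}}<\infty$, and it is quasi-Gorenstein exactly when $R'\to\widehat{S}$ is; see \cite[(4.3), (6.7), and (7.8)]{AF}. So Theorem \ref{T_Main}, applied to $R'\to\widehat{S}$, covers all local homomorphisms of finite Gorenstein dimension.
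\end{chunk}

In this setting the test complex need not be finitely generated. Complexes of finite Gorenstein flat dimension are understood to have bounded homology.

\begin{theorem}\label{T_Nonfinite}
Let $\varphi\colon R\to S$ be a local homomorphism of noetherian local rings of finite Gorenstein dimension, with $S$ complete. Let $R\to R'\to S$ be a Cohen factorization and set $C=\rhom{R'}{S}{R'}$. Then $\varphi$ is quasi-Gorenstein if and only if there are an $S$-complex $X$, an $S$-complex $N$ of finite Gorenstein flat dimension, and a morphism $g\colon X\lt C\to N$ with $\tor{S}{}{k}{g}\neq0$.
\end{theorem}

\begin{proof}
If $\varphi$ is quasi-Gorenstein, take for $g$ the identity of $C$. For the converse, note that the proof of Proposition \ref{P_Tor} uses the hypothesis on $N$ only through Lemma \ref{L_Cancel}. So it suffices to prove the conclusion of that lemma for $N$ of finite Gorenstein flat dimension.

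Let $D$ be a dualizing complex for $S$ and put $B=\rhom{S}{C}{D}$. Since $C$ is in $\catdbf{S}$ and $D$ has finite injective dimension, Hom-evaluation gives
\[C\lt B\simeq\rhom{S}{\rhom{S}{C}{C}}{D}\simeq D.\]
In particular $\ol{B}\neq0$. By \cite[Theorem 4.1]{CFrH}, finiteness of Gorenstein flat dimension implies that the unit $N\to\rhom{S}{D}{N\lt D}$ is an isomorphism. By adjunction, every morphism $Y\lt D\to N\lt D$ then has the form $f\lt D$ with $f\colon Y\to N$. Given $u\colon Y\lt C\to N\lt C$, apply this to $u\lt B$. We get $\ol{u}\otimes1_{\ol{B}}=\ol{f}\otimes1_{\ol{C}}\otimes1_{\ol{B}}$, and hence $\ol{u}=\ol{f}\otimes1_{\ol{C}}$.
\end{proof}

\begin{remark}
Let $S$ be a quotient of a complete regular local ring $R$. Then $C$ is a dualizing complex, and $R\to S$ is quasi-Gorenstein exactly when $S$ is Gorenstein. Two recent theorems appear as special cases.
\begin{enumerate}
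\item A complex $N$ of finite Gorenstein injective dimension is isomorphic to $\rhom{S}{C}{N}\lt C$ by \cite[Theorem 4.4]{CFrH}, and it has finite depth exactly when $\ol{N}\neq0$. If it also has finite Gorenstein flat dimension, then $S$ is Gorenstein by Theorem \ref{T_Nonfinite}. This is the main result of \cite{Kimura}, for complete rings.
\item If $N$ is a nonzero quotient of a finite direct sum of syzygies of $k$, then some morphism $\Sigma^{-n}k\to N$ is nonzero on $\tor{S}{0}{k}{-}$. As $k$ is a direct summand of a shift of $k\lt C$, condition (6) shows that $\gdim{S}{N}<\infty$ forces $S$ to be Gorenstein. This is part of \cite[Main Theorem 2]{Ferraro}, where it is also proved under the weaker hypothesis that $\ext{S}{i}{N}{S}=0$ for $i\gg0$.
\end{enumerate}
\end{remark}

\section{The failure of descent}\label{S_Descent}

In this section we prove Theorem \ref{T_B}. The main step is to find a \emph{periodic} exact complex of finite free modules whose dual is not exact. An exact complex of finite free modules with nonexact dual was first constructed by Jorgensen and \c{S}ega \cite{JS}, over a local ring whose maximal ideal has cube zero; see also \cite{CV}. Our ring is of the same kind, but their complex is not periodic, and periodicity is what lets us turn the differential into an element of a finite $R$-algebra.

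\begin{chunk}\label{C_Ring}
Let $k$ be any field and let $\Lambda=k[z]/(z^2-1)\times k\times k$, a commutative $k$-algebra of dimension $4$. Let $\gamma=(\gamma_{ij})$ be the $2\times2$ matrix over $\Lambda$ whose components in the three factors are
\[\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&-1\end{pmatrix}.\]
Then $\gamma^2$ is the identity matrix, and the entries
\[\gamma_{11}=(1,0,1),\quad\gamma_{12}=(0,1,1),\quad\gamma_{21}=(0,1,0),\quad\gamma_{22}=(z,0,-1)\]
form a $k$-basis of $\Lambda$. These are the only properties of $\Lambda$ and $\gamma$ that we use.

Write $\Lambda/k$ for the quotient vector space $\Lambda/k1_\Lambda$. Let $U$ and $W$ be vector spaces with bases $u_1,u_2$ and $w_1,w_2$, and put
\[V_1=\Lambda\oplus U,\qquad V_2=(\Lambda/k)\oplus W,\qquad R=k\oplus V_1\oplus V_2.\]
Define a symmetric bilinear product $V_1\times V_1\to V_2$ by
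\[\lambda\cdot\lambda'=\lambda\lambda'+k1_\Lambda\quad(\lambda,\lambda'\in\Lambda),\qquad \gamma_{ij}\cdot u_l=\delta_{il}w_j,\qquad U\cdot U=0,\]
where $\delta_{il}$ is the Kronecker symbol. Extend it to $R$ by letting the summand $k$ act by scalars and setting $V_1\cdot V_2=V_2\cdot V_2=0$. Every product of three elements of $V_1\oplus V_2$ is zero, so the multiplication is associative. Thus $R$ is a commutative local $k$-algebra of dimension $1+6+5=12$. Let $A$ be the matrix $\gamma$, regarded as a matrix over $R$ through the inclusion of vector spaces $\Lambda\subseteq V_1$.
\end{chunk}

\begin{proposition}\label{P_Periodic}
As endomorphisms of the module $R^2$ of column vectors, $A$ and its transpose $A^{\mathsf{t}}$ have square zero, and
\[\ker A=\im A,\qquad\dim_k(\ker A^{\mathsf{t}}/\im A^{\mathsf{t}})=6.\]
Consequently, for $L=\operatorname{coker}A$ one has $\dim_k\ext{R}{i}{L}{R}=6$ for all $i\geq1$.
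\end{proposition}

\begin{proof}
In this proof a superscript $2$ on a vector space denotes the direct sum of two copies. The vector space $R^2$, with the map $A$, is the direct sum of the two sequences
\begin{gather}
0\longrightarrow k^2\xrightarrow{\ \gamma\ }\Lambda^2\xrightarrow{\ \pi\gamma\ }(\Lambda/k)^2\longrightarrow0,\label{E_First}\\
0\longrightarrow U^2\xrightarrow{\ A\ }W^2\longrightarrow0.\label{E_Second}
\end{gather}
Here $\gamma$ acts through the multiplication of $\Lambda$, and $\pi\colon\Lambda^2\to(\Lambda/k)^2$ is the projection. The same description holds for $A^{\mathsf{t}}$, with $\gamma^{\mathsf{t}}$ in place of $\gamma$.

Since $\gamma$ is an automorphism of $\Lambda^2$ equal to its own inverse, the first map in \eqref{E_First} is injective, and $\pi\gamma$ is surjective with kernel $\gamma^{-1}(k^2)=\gamma(k^2)$. So \eqref{E_First} is exact. As $\Lambda$ is commutative, $\gamma^{\mathsf{t}}$ is also its own inverse, and the corresponding sequence for $A^{\mathsf{t}}$ is exact too. In particular $A$ and $A^{\mathsf{t}}$ have square zero.

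Now let $\xi=(\xi_1,\xi_2)$ be in $U^2$, with $\xi_j=c_{j1}u_1+c_{j2}u_2$. For $i=1,2$ we have
\begin{align*}
(A\xi)_i&=\gamma_{i1}\cdot\xi_1+\gamma_{i2}\cdot\xi_2=c_{1i}w_1+c_{2i}w_2,\\
(A^{\mathsf{t}}\xi)_i&=\gamma_{1i}\cdot\xi_1+\gamma_{2i}\cdot\xi_2=(c_{11}+c_{22})w_i.
\end{align*}
So $A\colon U^2\to W^2$ is bijective, and hence $\ker A=\im A$ on $R^2$. On the other hand $A^{\mathsf{t}}\colon U^2\to W^2$ has rank one. Its kernel and cokernel each have dimension $3$, so $\ker A^{\mathsf{t}}/\im A^{\mathsf{t}}$ has dimension $6$.

It follows that $\cdots\xrightarrow{A}R^2\xrightarrow{A}R^2\to0$ is a free resolution of $L$. Dualizing it gives $\ext{R}{i}{L}{R}\cong\ker A^{\mathsf{t}}/\im A^{\mathsf{t}}$ for $i\geq1$.
\end{proof}

Recall that a nonzero nonunit $x$ of a local ring $S$ is an \emph{exact zero divisor} if $\operatorname{ann}_S(x)\cong S/(x)$. For a ring $B$ and a $B$-module $P$, the trivial extension $B\ltimes P$ is the $B$-algebra $B\oplus P$ in which the product of any two elements of $P$ is zero.

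\begin{theorem}\label{T_Descent}
Let $R$ and $A$ be as in \ref{C_Ring}. Let $B=R[x]/(x^2)$, let $P$ be the $B$-module $R^2$ on which $x$ acts as $A$, and set
\[S=B\ltimes P\qquad\text{and}\qquad T=S/(x).\]
Then $S$ is an artinian local ring and the following hold.
\begin{enumerate}
\item $S$ is free of rank $4$ over $R$, so $\gdim{R}{S}=0$.
\item $x$ is an exact zero divisor in $S$, one has $\gdim{S}{T}=0$, and $S\to T$ is quasi-Gorenstein.
\item $\ext{R}{i}{T}{R}\neq0$ for all $i\geq1$, so $\gdim{R}{T}=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $B$-module $P$ is well defined because $A^2=0$. As an $R$-module $S=R\oplus Rx\oplus R^2$, which gives (1). The ideal $Rx\oplus P$ is nilpotent with quotient $R$, so $S$ is artinian and local.

By Proposition \ref{P_Periodic},
\[\operatorname{ann}_S(x)=xB\oplus\ker A=xB\oplus\im A=xS.\]
Hence $\operatorname{ann}_S(x)=xS\cong S/\operatorname{ann}_S(x)=T$, and $x$ is an exact zero divisor. The complex
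\[\cdots\longrightarrow S\xrightarrow{\ x\ }S\xrightarrow{\ x\ }S\longrightarrow\cdots\]
is exact and isomorphic to its $S$-dual. So $T$ is totally reflexive over $S$, that is, $\gdim{S}{T}=0$. Moreover $\rhom{S}{T}{S}\simeq\operatorname{ann}_S(x)\cong T$. This proves (2).

Finally, $T=B/xB\oplus P/xP\cong R\oplus L$ as an $R$-module, and (3) follows from Proposition \ref{P_Periodic}.
\end{proof}

\begin{remark}
Keep the notation of Theorem \ref{T_Descent}.
\begin{enumerate}
\item The composition question also has a negative answer for surjections. Let $R'=R[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2)$, and map it onto $S$ by sending $y_1$ to $x$ and $y_2,y_3$ to an $R$-basis of $P$. The $R$-module $R'$ is free and $\Hom{R}{R'}{R}\cong R'$ over $R'$, so $R\to R'$ is quasi-Gorenstein. By \ref{C_Relative}(1), $\gdim{R'}{S}$ is finite and $\gdim{R'}{T}$ is not.
\item The $S$-module $C=\Hom{R}{S}{R}$ is semidualizing, and $\ext{S}{i}{T}{C}\neq0$ for all $i\geq1$ by \eqref{E_Adjunction}. So a totally reflexive module need not be derived reflexive with respect to a semidualizing module, and the dual $\rhom{R}{M}{R}$ in Theorem \ref{T_Main} can indeed have unbounded homology.
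\end{enumerate}
\end{remark}

\section{Examples on the hypotheses}\label{S_Examples}

We close with examples that limit how far Theorem \ref{T_A} can be extended. Throughout, $R$ is a finite dimensional local $k$-algebra with residue field $k$ that is not Gorenstein, for instance $k[s,t]/(s,t)^2$. Put $D=\Hom{k}{R}{k}$ and $G=R\ltimes D$. Then $\Hom{k}{G}{k}\cong G$, so $G$ is Gorenstein. Also $\gdim{R}{D}=\infty$, as one sees from Theorem \ref{T_Main}(4) applied to $k\to R$.

First, finite Gorenstein dimension cannot be weakened to virtual G smallness in conditions (3) and (4).

\begin{example}
The homomorphism $k\to R$ has finite Gorenstein dimension and is not quasi-Gorenstein. The $R$-module $k$ is virtually G small, since $R$ is in $\thick{R}{k}$. So are $\rhom{k}{k}{k}\simeq k$ and $k\otimes_R^{\mathsf{L}}D$, the latter because it has $k$ as a direct summand.
\end{example}

Next, the hypothesis $\gdim{R}{S}<\infty$ cannot be dropped, even when condition (2) is not vacuous.

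\begin{example}\label{E_Trivial}
The inclusion $R\to G$ has infinite Gorenstein dimension, because $D$ is a direct summand of $G$ over $R$. In particular it is not quasi-Gorenstein. Since $G$ is Gorenstein, every object of $\catdbf{G}$ has finite Gorenstein dimension over $G$. So condition (2) holds, and condition (3) holds with $M=G/D$, which is free over $R$.
\end{example}

\begin{example}
Let $S=G\otimes_kR$. Define $\varphi,\iota\colon R\to S$ and $\mu\colon S\to R$ by
\[\varphi(r)=(r,0)\otimes1,\qquad\iota(r)=1\otimes r,\qquad\mu((r,d)\otimes r')=rr'.\]
Both $\mu\varphi$ and $\mu\iota$ are the identity of $R$. Through $\iota$, the ring $S$ is free over $R$ with dual $\Hom{k}{G}{k}\otimes_kR\cong S$. So $\iota$ is quasi-Gorenstein, and then $\mu$ is quasi-Gorenstein by \ref{C_Relative}(2). Through $\varphi$, the $R$-module $S$ is a direct sum of copies of $R\oplus D$, so $\varphi$ has infinite Gorenstein dimension.

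Let $M$ be $R$, viewed as an $S$-module through $\mu$. It has finite Gorenstein dimension over $S$, and it is free over $R$ through $\varphi$. Both $\rhom{S}{M}{S}$ and $\rhom{R}{M}{R}$ are isomorphic to $M$ in $\catd{S}$; no shift occurs because $S$ is artinian. Still, $\varphi$ is not quasi-Gorenstein. As $\mu$ and $\mu\varphi$ are quasi-Gorenstein, this also shows that $\gdim{R}{S}<\infty$ is needed in Corollary \ref{C_Decomposition}.
\end{example}

\begin{remark}
We do not know whether the hypothesis $\gdim{R}{S}<\infty$ in Theorem \ref{T_A} can be relaxed to the requirement that $S$ and $\rhom{R}{S}{R}$ lie in $\catdbf{R}$. By Example \ref{E_Trivial}, a positive answer would imply that a finite dimensional local $k$-algebra $R$ with $\ext{R}{i}{D}{R}=0$ for $i>0$ is Gorenstein. This is the commutative case of a conjecture of Tachikawa; see \cite{ABS}.
\end{remark}

\end{document}
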